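# A short proof of the reflection theorem for tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Brüstle and Schiffler proved that two tilted algebras of tree type have the same cluster-tilted algebra, or the same cluster repetitive algebra, if and only if they are linked by reflections and coreflections. We give a short proof. The main step is that the vertices at which one slice lags behind another form a closed set, and that a minimal non-empty closed set in a tree is the completion of an admissible sink.

## 1. The theorem

Tilted algebras are basic, connected and finite dimensional over an algebraically closed field $k$. For a tilted algebra $C$, put $E=\operatorname{Ext}^2_C(DC,C)$. The cluster-tilted algebra of $C$ is $\tilde C=C\ltimes E$. The cluster repetitive algebra $\check C$ is the $\mathbb Z\times\mathbb Z$ matrix algebra with copies of $C$ on the diagonal and copies of $E$ just below it. We regard $\check C$ as a $k$-category with objects $(y,i)$, where $y$ is a vertex of $C$ and $i\in\mathbb Z$, and identify $C$ with the copy $i=0$.

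We recall the definitions of [4, §4]. Let $\Sigma$ be a complete slice in $\operatorname{mod}C$. A *slide* replaces a non-injective source $X$ of $\Sigma$ by $\tau_C^{-1}X$, or a non-projective sink $X$ by $\tau_CX$. The slice is *rightmost* if all its sources are injective. Call a subset $G\subseteq\Sigma$ *closed* if, for every arrow $X\to Y$ of $\Sigma$:

* **(C1)** if $Y\in G$, then $X\in G$;
* **(C2)** if $X\in G$ and $X$ is injective, then $Y\in G$.

Let $\Sigma$ be rightmost and let the injective $I_x$ be a source of $\Sigma$. (These $x$ are the strong sinks of [4]. Indeed, by sincerity every injective is a successor of a source, and by convexity no source is a proper successor of an injective.) The *completion* $G_x$ is the smallest closed set containing $I_x$. The sink $x$ is *admissible* if $G_x$ contains no arrow from a non-injective to an injective.

For admissible $x$, let $J$ be the set of injectives in $G_x$, and put $e=\sum_{I_y\in J}e_y$ and $f=1-e$. The *reflections* of $\Sigma$ and $C$ are
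$$
\sigma_x^+\Sigma=(\Sigma\setminus G_x)\cup\tau_{\check C}^{-1}(G_x\setminus J)\cup\{P_{(y,1)}\mid I_y\in J\},
\qquad
\sigma_x^+C=\begin{pmatrix}fCf&0\\ eEf&eCe\end{pmatrix},
$$
where $P_{(y,1)}$ is the projective $\check C$-module at $(y,1)$. In [4] the three blocks are called $C'$, $F_0$ and $H$. As in [4, 5], to reflect an arbitrary slice one first slides it to a rightmost one. *Coreflections* are defined dually.

**Theorem** ([4, Theorem 1 and §5]). *Let $C$ be a tilted algebra having a tree $\Sigma$ as a complete slice. For a tilted algebra $B$, the following are equivalent.*

* (a) $\tilde B\cong\tilde C$.
* (b) $\check B\cong\check C$.
* (c) *There is a sequence of reflections and coreflections $\sigma_1,\dots,\sigma_t$ such that $B\cong\sigma_1\cdots\sigma_tC$. This algebra has $\Sigma'=\sigma_1\cdots\sigma_t\Sigma$ as a complete slice and equals $\tilde C/\operatorname{Ann}\Sigma'$.*

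In the language of [4], (a) and (b) say that $B$ is a fibre quotient of $\tilde C$ and of $\check C$.

### Earlier work

Assem, Brüstle and Schiffler [2] showed that the algebras in (a) are the quotients of $\tilde C$ by annihilators of local slices. Their proof of the Theorem [4] builds on this. It compares the Auslander–Reiten translations of $C$ and $\tilde C$, finds an admissible sink by an iterative search, and computes the support of a reflected slice. It then constructs a metric on fibre quotients, using generators of annihilators, and shows that some reflection or coreflection decreases the distance. The equivalence of (a) and (b) has a separate proof.

Bertani-Økland, Oppermann and Wrålsen [7] connect the same algebras by a different operation, "jumping trenches", which they realise by generalised 2-APR tilts.

The shortest earlier argument we know is due to Assem, Schiffler and Serhiyenko [5, §4]. They allow a larger class of reflections and connect the algebras in (a) in every type. They also rely on [2] and on a case-by-case computation of supports. They push two slices past all injectives of the transjective component, and then undo one of the two sequences by coreflections. As written, this step needs a slice without injective successors, which does not exist in Dynkin type. Admissibility and condition (b) are not part of their statement.

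### What is new

The new contribution is the proof, which rests on two observations.

1. One formula, (2) below, reads off the algebra of a slice from the deleted vertices to its left. It replaces the computations of supports and of generators of annihilators.
2. One minimality argument (Lemma 3) finds a reflection that is both admissible and directed towards the target. No reflection has to be inverted, and Dynkin type needs no separate treatment.

We use no result of [2], [4], [5] or [7], only the standard facts listed in §2. Section 4 shows that the same proof also gives the theorem of [5], with condition (b) added.

Several ideas are borrowed. Counting deleted vertices between two slices comes from [4], and the picture of slices moving among holes comes from [7]. The replacement of $T_y$ by $FT_y$ in Lemma 2 is a form of 2-APR tilting [7, 11]. Lemma 4 adapts the lifting argument of [2]. Minimal closed sets are analogous to the accessibility classes in Propp's theory of height functions [13].

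## 2. Standard facts

The tree hypothesis is not used before Lemma 3. We identify a basic object with the set of its indecomposable summands.

Every tilted algebra with a complete slice can be written as $C=\operatorname{End}_AT$ with $\Sigma=\operatorname{Hom}_A(T,DA)$, where $A$ is hereditary and $T=\bigoplus T_y$ is a tilting module [14, 4.2]. Let $\mathcal D=D^b(\operatorname{mod}A)$, with Auslander–Reiten (AR) translation $\tau$ and Serre functor $\nu=\tau[1]$. Put $F=\tau^{-1}[1]$, so that $\mathcal D/F$ is the cluster category. Unadorned Hom spaces are taken in $\mathcal D$.

We identify $\Sigma$ with $DA$. It lies in a component $\Gamma\cong\mathbb Z\Sigma$ of the AR quiver of $\mathcal D$. The *sections* of $\Gamma$ are the full subquivers
$$\tau^{-d}\Sigma=\{\tau^{-d(X)}X\mid X\in\Sigma\},$$
where $d\colon\Sigma\to\mathbb Z$ satisfies
$$
d(X)-d(Y)\in\{0,1\}\quad\text{for every arrow }X\to Y\text{ of }\Sigma. \tag{1}
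$$
The same description holds with any section in place of $\Sigma$.

**(F1) Sections** [10, I.5]. Each section $\Omega$ is the set of indecomposable injectives of a hereditary algebra $A_\Omega$ with $D^b(\operatorname{mod}A_\Omega)\simeq\mathcal D$, and $\tau^{-1}\Omega=A_\Omega[1]$. Every indecomposable object is $M[i]$ for some $A_\Omega$-module $M$. We say that it is *left of* $\Omega$ if $i\le0$.

Inside $\Gamma$, the objects left of $\Omega$ are those in the $\tau^j\Omega$ with $j\ge0$. Outside $\Gamma$, being left of $\Omega$ does not depend on $\Omega$. Indeed, any two sections are linked by moves of one source $X$ to $\tau^{-1}X$ and their inverses. Such a move is an APR tilt, which only replaces a simple projective module $P$ by $P[1]=\tau^{-1}X$.

The components other than the $F^i\Gamma$ are regular. Each has infinitely many $\tau$-orbits, and $F$ permutes them freely.

**(F2) Tilting** [6, VI.4 and VIII.3], [10, III.2]. The equivalence $\operatorname{RHom}(T,-)\colon\mathcal D\to D^b(\operatorname{mod}C)$ sends $T_y$ to $P_y$ and $\nu T_y$ to $I_y$. It sends $DA$ to a complete slice with the same quiver, and this slice is faithful. For $X\in DA$, the connecting lemma gives $\tau_C^{-1}\operatorname{Hom}(T,X)=\operatorname{Hom}(T,\tau^{-1}X)$.

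**(F3) The cluster category** [8, §§1, 3]. The indecomposable $A$-modules and the summands of $A[1]$ form a set of representatives for the $F$-orbits of indecomposables. An $A$-module is tilting if and only if it is a tilting object of $\mathcal D/F$. The AR quiver of $\mathcal D/F$ is the quotient by $F$ of that of $\mathcal D$.

**(F4) The algebras $\tilde C$ and $\check C$** [1, Theorem 3.4], [9, §§2–3], [3, §§1–2]. The space $\operatorname{Hom}(T,F^iT)$ is $C$ for $i=0$, is $E$ for $i=1$, and is zero otherwise. This identifies $\tilde C$ with $\operatorname{End}_{\mathcal D/F}T$, and $\check C$ with the full subcategory $\mathcal U=\{F^iT_y\}$ of $\mathcal D$. The functors $X\mapsto\operatorname{Hom}(-,X)|_{\mathcal U}$ and $\operatorname{Hom}_{\mathcal D/F}(T,-)$ identify the AR quivers of $\check C$ and $\tilde C$ with the translation quivers obtained from those of $\mathcal D$ and $\mathcal D/F$ by deleting the vertices $\tau\mathcal U$.

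We call the objects of $\tau\mathcal U=\mathcal U[1]$ *holes*. Since $T$ is rigid in $\mathcal D/F$, there are no non-zero maps from $\mathcal U$ to a hole. Hence no object of $\mathcal U$ is a hole, and $Y$ and $\tau Y$ are never both holes.

This setting is self-dual. By Serre duality, passing to $C^{\mathrm{op}}$ amounts to replacing $(\mathcal D,T)$ by $(\mathcal D^{\mathrm{op}},\nu T)$. This keeps the holes, since $\tau^{-1}\nu\,\mathcal U=\mathcal U[1]$, and reverses the direction of $\Gamma$.

## 3. The proof

Call a section *free* if it contains no hole. For a free section $\Omega$, put
$$
T_\Omega=\{U\in\mathcal U\mid\operatorname{Hom}(U,\Omega)\ne0\},\qquad
C_\Omega=\operatorname{End}T_\Omega,\qquad
L(\Omega)=\{\text{holes left of }\Omega\}.
$$
Thus $C_\Omega$ is the support of $\Omega$ in $\check C$. By (F3), $\Sigma$ is free and $C_\Sigma=C$. By (F1), the sets $L(\Omega)$ and $L(\Omega')$ differ only in the finitely many holes of $\Gamma$ between the two sections.

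**Lemma 1.** *Let $\Omega$ be a free section.*

* (i) *The algebra $C_\Omega$ is tilted with complete slice $\Omega$. Moreover $\tilde C_\Omega=\tilde C$, $\check C_\Omega=\check C$ and $C_\Omega=\tilde C/\operatorname{Ann}\Omega$.*
* (ii) *A vertex $X\in\Omega$ is an injective $C_\Omega$-module if and only if $\tau^{-1}X$ is a hole.*
* (iii) *The set $L(\Omega)$ determines $T_\Omega$, through the formula*
$$
L(\Omega)=\{\tau F^iU\mid U\in T_\Omega,\ i\le0\}. \tag{2}
$$

*Proof.* (i) An indecomposable object has a non-zero map to $\Omega=DA_\Omega$ exactly when it is an $A_\Omega$-module. Since $\Omega$ is free, $\mathcal U$ misses $\tau^{-1}\Omega=A_\Omega[1]$. By (F3), $T_\Omega$ therefore contains exactly one object from each $F$-orbit in $\mathcal U$. So $T_\Omega\cong T$ in $\mathcal D/F$, and $T_\Omega$ is a tilting $A_\Omega$-module. Applying (F2) and (F4) to $(A_\Omega,T_\Omega)$ gives everything but the last equality.

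We have $\operatorname{Hom}(F^iT_\Omega,\Omega)=0$ for $i\ne0$. Hence the $\tilde C$-modules given by $\Omega$ are the slice modules of $C_\Omega$, viewed through the projection $\tilde C_\Omega\to C_\Omega$. The slice is faithful, so $\operatorname{Ann}\Omega$ is the kernel of this projection.

(ii) The object $\tau^{-1}X$ is a hole if and only if $X=\nu U$ for some $U\in\mathcal U$. Such a $U$ lies in $T_\Omega$, because $\operatorname{Hom}(U,\nu U)\ne0$. Now apply (F2).

(iii) For an $A_\Omega$-module $U$, the object $\tau U$ is left of $\Omega$ and $\tau FU=U[1]$ is not. Being left of $\Omega$ is preserved by $F^{-1}$, so (2) follows. Thus $\tau T_\Omega$ consists of the last member of $L(\Omega)$ in each $F$-orbit of holes. ∎

**Lemma 2.** *Let $\Omega$ be a free section, viewed as a complete slice of $C_\Omega$. A slide gives a free section with the same set $L$. If $\Omega$ is rightmost and $x$ is admissible, then $\Omega'=\sigma_x^+\Omega$ is a free section, and*
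$$
L(\Omega')=L(\Omega)\sqcup\tau^{-1}J,\qquad C_{\Omega'}=\sigma_x^+C_\Omega .
$$

*Proof.* The claim about slides follows from Lemma 1(ii), (F2) and duality.

Define $\delta$ to be $2$ on $J$, $1$ on $G_x\setminus J$, and $0$ on the rest of $\Omega$. For an arrow $X\to Y$ of $\Omega$, (C1) and admissibility give $\delta(X)\ge\delta(Y)$, while (C2) excludes $(\delta(X),\delta(Y))=(2,0)$. By (1), $\tau^{-\delta}\Omega$ is a section.

Write $T_\Omega=\bigoplus T_y$. For $I_y=\nu T_y\in J$ we have
$$\tau^{-1}I_y=\tau FT_y,\qquad \tau^{-2}I_y=FT_y .$$
The object $FT_y$ is not a hole, and it gives the module $P_{(y,1)}$. By Lemma 1(ii), $\tau^{-1}(G_x\setminus J)$ contains no hole either. So $\tau^{-\delta}\Omega$ is free and equals $\Omega'$.

The holes that have been passed are exactly the $\tau FT_y$ with $I_y\in J$. By (2), $T_{\Omega'}$ arises from $T_\Omega$ by replacing these $T_y$ by $FT_y$. By (F4), its endomorphism algebra is the matrix algebra $\sigma_x^+C_\Omega$. ∎

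From now on $\Sigma$ is a tree, and hence so is every section. The next lemma is the main step.

**Lemma 3.** *Let $\Delta$ and $\Omega$ be free sections, with $\Delta$ rightmost and $L(\Omega)\not\subseteq L(\Delta)$. Then $\Delta$ has an admissible sink $x$ for which $\tau^{-1}J\subseteq L(\Omega)$.*

*Proof.* Write $\Omega=\tau^{-d}\Delta$ and put $K=\{X\in\Delta\mid d(X)>0\}$. By hypothesis, $K$ is not empty. If $X\in K$ is injective, then $\tau^{-1}X$ is a hole. As $\Omega$ is free, this forces $d(X)\ge2$ and $\tau^{-1}X\in L(\Omega)$. Together with (1), it follows that $K$ is closed.

Let $G$ be a minimal non-empty closed subset of $K$. By (C1) it contains a source $I_x$ of $\Delta$, and $G=G_x$ by minimality. It remains to see that $x$ is admissible.

Suppose that $G$ contains an arrow $X\to Y$ with $X$ not injective. Deleting this arrow splits the tree $\Delta$ into two parts, and the part containing $X$ is closed. Its intersection with $G$ is closed, contains $X$ and omits $Y$. This contradicts minimality. ∎

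The last lemma handles (a) and (b) together.

**Lemma 4.** *If a tilted algebra $B$ satisfies* (a) *or* (b)*, then $B\cong C_\Omega$ for some free section $\Omega$.*

*Proof.* Following [12], call a set $S$ of vertices of a translation quiver a *cut* if, for every $X\in S$:

* for each arrow $X\to Y$, exactly one of $Y$ and $\tau Y$ lies in $S$;
* for each arrow $W\to X$, exactly one of $W$ and $\tau^{-1}W$ lies in $S$.

An undefined translate does not lie in $S$. In $\mathcal D$ and $\mathcal D/F$ the two conditions coincide, with $W=\tau Y$. Since $Y$ and $\tau Y$ are never both holes, at least one of the two arrows survives when the holes are deleted. So a set without holes is a cut before the deletion if and only if it is a cut afterwards.

A section is a cut. So is its image in the cluster category, because by (F3) a section and its $\tau^{-1}$-translate have disjoint images. Applied to $B$, these remarks show that a complete slice $\Sigma_B$ is a finite connected cut in the AR quivers of $\tilde B$ and $\check B$.

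Transport $\Sigma_B$ along the given isomorphism and restore the holes. We obtain a finite connected cut $S$ without holes, in $\mathcal D/F$ in case (a) and in $\mathcal D$ in case (b). A cut that meets a $\tau$-orbit meets all neighbouring orbits. Being finite, $S$ cannot lie in a regular component.

In case (a), let $\Omega$ be a connected component of the preimage of $S$ in $\Gamma$. It maps onto $S$, since $S$ is connected. In case (b), compose the isomorphism with a power of $F$ so that $S\subseteq\Gamma$, and let $\Omega=S$.

In both cases $\Omega$ is a connected cut of $\Gamma=\mathbb Z\Sigma$. The cut condition says that the map sending a vertex to its $\tau$-orbit is a covering $\Omega\to\Sigma$ of underlying graphs. A connected covering of a tree is an isomorphism, so $\Omega$ is a free section.

In case (a), $B=\tilde B/\operatorname{Ann}\Sigma_B\cong\tilde C/\operatorname{Ann}\Omega=C_\Omega$. In case (b), the isomorphism carries the support $B$ of $\Sigma_B$ onto the support $C_\Omega$ of $\Omega$. ∎

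**Proof of the Theorem.** By Lemmas 1(i) and 2 and duality, reflections and coreflections change neither $\tilde C$ nor $\check C$. So (c) implies (a) and (b).

Assume (a) or (b), and take $\Omega$ from Lemma 4. We move a free section $\Delta$, starting from $\Delta=\Sigma$, so as to empty the two finite sets
$$L(\Omega)\setminus L(\Delta)\qquad\text{and}\qquad L(\Delta)\setminus L(\Omega).$$

Suppose that the first set contains a hole. Slide non-injective sources of $\Delta$ for as long as possible, which changes neither set. This process stops: the hole bounds the movement in its own $\tau$-orbit, and (1) and connectedness then bound it in every orbit.

Now $\Delta$ is rightmost. By Lemmas 3 and 2, some reflection makes the first set strictly smaller and leaves the second unchanged. Repeat until the first set is empty. Dually, coreflections then empty the second set and keep the first one empty.

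We reach $\Sigma'=\sigma_1\cdots\sigma_t\Sigma$ with $L(\Sigma')=L(\Omega)$. By Lemmas 1(iii) and 2,
$$B\cong C_\Omega=C_{\Sigma'}=\sigma_1\cdots\sigma_tC .$$
By Lemma 1(i), this algebra has $\Sigma'$ as a complete slice and equals $\tilde C/\operatorname{Ann}\Sigma'$. ∎

## 4. Complements

These remarks are not needed for the Theorem.

**The shape of the sequence.** The proof performs all reflections before all coreflections, and $t$ is at most the number of holes between $\Sigma$ and $\Omega$. Outside Dynkin type, the components $F^i\Gamma$ are distinct. Then $\Gamma$ contains at most $|\Sigma|$ holes, so $t\le|\Sigma|$. In Dynkin type, $F\Gamma=\Gamma$, and we may replace $\Omega$ by $F^m\Omega$. For large $m$, formula (2) gives $L(\Sigma)\subseteq L(F^m\Omega)$, so reflections alone suffice.

**Arbitrary type.** In [5], condition (C2) is imposed on every $X$ that has an injective successor in $G$, possibly $X$ itself. These $X$ are moved by $\tau^{-2}$ and the rest of the completion by $\tau^{-1}$. No admissibility is required. With these reflections the Theorem holds for every tilted algebra, after three changes to the proof.

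* *Lemma 2.* The displacement $\delta$ satisfies (1) by construction. If $\delta(X)=2$, choose a path in $\Omega$ from a source $I_y$ to $X$. Since $A_\Omega$ is hereditary, $\operatorname{Hom}(FT_y,\tau^{-2}X)\cong\operatorname{Hom}(I_y,X)\ne0$. So $\tau^{-2}X$ is not a hole. By Lemma 1(ii), the holes passed are again $\tau^{-1}J$.
* *Lemma 3.* By (1), $d\ge2$ on all predecessors of injectives in $K$. So $K$ is closed in the new sense, and any source in $K$ will do.
* *Lemma 4.* If $\Sigma$ is not a tree, it is not Dynkin, so $\Omega\to S$ is bijective. The cut $\Omega$ meets every $\tau$-orbit of $\Gamma$, so $|\Sigma_B|\ge|\Sigma|$. The same orbit count with $B$ and $C$ exchanged gives equality. Thus the cut $\Omega$ meets each orbit exactly once, and is a section.

This recovers [5, Theorem 4.11] and adds the equivalence with (b).
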